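# Linear-Cost Trotter Steps for Qu8it Simulations of Lattice Quantum Chromodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Trotter step of 1+1D SU(3) lattice quantum chromodynamics on $d=8$ qudits (qu8its) can be applied with a number of entangling gates that is linear, rather than quadratic, in the numbers of lattice sites $L$ and flavors $N_f$. The circuit is exact for every time step and needs no ancillas or truncations, and its scaling is optimal. Its prefactor is very large, so we also give circuits for present-day lattice sizes. With one ancilla and suitably chosen time steps, the chromo-electric evolution requires $34N_f(2L-1)$ entangling gates, 23 times fewer than the known qu8it circuit for $N_f=2$ and $L=50$. Separately, we exponentiate the color charge-charge interaction exactly with five gates instead of approximately with eight. This gives a quadratic-cost Trotter step that conserves color.

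## I. Introduction

String breaking, hadronization and thermalization are among the main targets of quantum simulation in nuclear and particle physics [1]. Quantum chromodynamics (QCD) in 1+1D is a standard setting in which to develop the required methods. In axial gauge with open boundaries, Gauss's law removes the gauge field from the Kogut-Susskind Hamiltonian [2]. Only the quarks need to be stored, at the price of an all-to-all interaction between their color charges [3].

Illa, Robin and Savage [4] mapped the eight states of one quark flavor on one staggered site to a qu8it. With

$$M=N_f(2L-1),$$

their Trotter step uses $6M$ entangling gates for the kinetic term and $4M(M-1)$ for the chromo-electric term. For large $L$, the latter is 5.75 times fewer than with qubits. Two difficulties remain. The cost is still quadratic in the volume, and the step does not conserve color for $L>1$ [3,4]. Huie *et al.* [5] pointed out that an exact exponential of the charge-charge coupling would resolve the second.

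Several ways of avoiding a quadratic cost are known. Confinement allows the range of the interaction to be cut off, which alters the Hamiltonian [6]. Retaining link variables makes the Hamiltonian local, but adds registers and arithmetic that grow with the field cutoff [7–11]. Without a cutoff, reading out the electric energy locally requires $\Theta(L\log L)$ extra qubits [12]. Low-rank and multipole methods give nearly linear Trotter steps for long-range interactions, using arithmetic in ancilla registers [13,14]. To our knowledge, none of these gives an exact step of linear cost on the original register.

In this work, we construct such a step (Sec. IV). We first give circuits with small explicit gate counts that use a few ancillas (Sec. III). Both constructions apply the same unitary as the gates of Ref. [4] taken in a particular order, so the savings introduce no additional error. Section V addresses color conservation.

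## II. The Chromo-Electric Hamiltonian on Qu8its

The register has $2N_fL$ qu8its, one for each flavor on each staggered site $n=0,\dots,2L-1$. Every qu8it decomposes as $\mathbf 1\oplus\mathbf 3\oplus\bar{\mathbf 3}\oplus\mathbf 1$. The color charge $Q^{(a)}$ acts as $T^a=\lambda^a/2$ on the $\mathbf 3$, as $-(T^a)^*$ on the $\bar{\mathbf 3}$, and as zero on the singlets. We take the kinetic and mass circuits from Ref. [4] unchanged.

The chromo-electric term involves the $M$ qu8its with $n\le 2L-2$. Number them $j=1,\dots,M$ in order of their sites $n_j$, and set $w_j=2L-1-n_j$. Then

$$H_{el}=\frac{g^2}{2}\sum_{n=0}^{2L-2}\sum_{a=1}^8\Big(\sum_{j:\,n_j\le n}Q_j^{(a)}\Big)^2=H_0+\sum_{a=1}^8H^{(a)},\qquad H^{(a)}=g^2\sum_{j<k}w_k\,Q_j^{(a)}Q_k^{(a)},\tag{1}$$

where $H_0$ contains only single-qu8it terms.

### A. Gate Counting

An entangling gate is a unitary $e^{-i\mathcal A\otimes\mathcal B}$, with $\mathcal A$ and $\mathcal B$ Hermitian operators on any two qu8its. Single-qu8it unitaries are not counted. All of the gates counted in Ref. [4] have this form. We allow arbitrary spectra for $\mathcal A$ and $\mathcal B$, and indicate below where this freedom is used.

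Reference [4] spends one gate on each of the $8\binom M2$ terms in the $H^{(a)}$. Ordering those gates by $a$ gives

$$U_{el}=e^{-i\delta tH_0}\prod_{a=1}^8e^{-i\delta tH^{(a)}}.\tag{2}$$

Two lower bounds, proved in App. A, set the context.

1. For all but countably many $\delta t$, every circuit for $U_{el}$ has at least $M-1$ entangling gates, however many ancillas it uses.
2. An ancilla-free Trotter step for $H_{el}$ in which every entangling angle is proportional to $\delta t$ has at least $4M(M-1)$ entangling gates.

The count of Ref. [4] is therefore optimal among circuits of its type. Our circuits improve on it by using gates whose angles stay finite as $\delta t\to0$.

### B. Reduction to Integer Charges

Single-qu8it rotations diagonalize all of the $Q_j^{(a)}$ for a given $a$. Define $q=2Q^{(a)}$ for $a\le7$, and $q=2\sqrt3\,Q^{(8)}$ for $a=8$. Their spectra are $\{1,1,0,0,0,0,-1,-1\}$ and $\{2,1,1,0,0,-1,-1,-2\}$. Labeling the eight eigenstates by three spins $s_1,s_2,s_3=\pm1$, we can write

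$$q=\tfrac12(s_1+s_2)\quad(a\le7),\qquad q=\tfrac12(s_1+s_2)+s_3\quad(a=8).\tag{3}$$

In this basis, with $e_n=\sum_{j:\,n_j\le n}q_j$,

$$\delta t\,H^{(a)}=2\phi_a\sum_{j<k}w_kq_jq_k=\phi_a\sum_{n=0}^{2L-2}e_n^2-\phi_a\sum_jw_jq_j^2,\qquad \phi_{a\le7}=\frac{g^2\delta t}{8},\quad\phi_8=\frac{g^2\delta t}{24}.\tag{4}$$

The last sum requires only single-qu8it gates.

## III. Accumulating the Chromo-Electric Field

### A. Sweeps with One Ancilla

Collecting a sum in an ancilla, applying a phase and erasing the sum is a standard technique [15,16]. Fix a modulus $D\le8$ and prepare an ancilla qu8it in $|0\rangle$. Let $p_D$ act on its first $D$ levels, with eigenvalues $0,\dots,D-1$, such that $e^{-2\pi ip_D/D}|z\rangle=|z+1\bmod D\rangle$. The single gate

$$\exp\!\big(-2\pi i\,q_j\otimes p_D/D\big)\tag{5}$$

adds $q_j$ to the ancilla modulo $D$. Subtracting a constant from $p_D$, which only changes a single-qu8it phase, makes its spectrum symmetric. It is then unitarily equivalent to at most four simultaneously driven transitions of unequal strength, the same type of operator as $Q^{(8)}$.

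Apply Eq. (5) for $j=1,\dots,M$. After the last qu8it of site $n$, the ancilla holds $e_n\bmod D$, and we apply a phase $\varphi(z)$ to it. At the end, apply the inverses of the $M$ additions. The ancilla returns to $|0\rangle$, and the register acquires the phase $\prod_n\varphi(e_n\bmod D)$. We call this a sweep. It costs $2M$ entangling gates.

### B. Commensurate Time Steps

A sweep would ordinarily truncate the field. However, the time step is ours to choose, and for commensurate steps the electric phase is periodic, as noted for a U(1) cellular automaton in Ref. [17]. For integer $\ell$, the phase $e^{-2\pi i\ell e^2/D}$ depends only on $e\bmod D$ for $D=3,5,7$. The phase $e^{-2\pi i\ell e^2/16}$ depends only on $e\bmod8$, because $(e+8)^2\equiv e^2\pmod{16}$.

Each of these angles is too coarse by itself, but partial fractions combine them into small ones:

$$\frac1{112}=\frac7{16}-\frac37,\qquad\frac1{336}=\frac13-\frac17-\frac3{16},$$

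$$\frac1{560}=\frac35-\frac27-\frac5{16},\qquad\frac1{1680}=\frac23+\frac15-\frac37-\frac7{16}.\tag{6}$$

Let $\kappa$ be an integer. For $g^2\delta t=\pi\kappa/7$, Eq. (4) gives $\phi_{a\le7}=2\pi\kappa/112$ and $\phi_8=2\pi\kappa/336$. By Eq. (6), $\exp(-i\phi_a\sum_ne_n^2)$ is exactly a product of two sweeps for $a\le7$ and three for $a=8$, a total of 17. For $g^2\delta t=\pi\kappa/35$, the denominators are 560 and 1680, and 25 sweeps are needed. All sweeps reuse the same ancilla, so

$$U_{el}\text{ costs }\begin{cases}34M\text{ gates},& g^2\delta t=\pi\kappa/7\approx0.45\,\kappa,\\[2pt] 50M\text{ gates},& g^2\delta t=\pi\kappa/35\approx0.090\,\kappa.\end{cases}\tag{7}$$

These circuits are exact for every $L$ and $N_f$ and on every state, however large the chromo-electric field.

With mid-circuit measurement, the inverse additions can be omitted, following Ref. [16]. Measuring the ancilla in the Fourier basis with outcome $\ell$ leaves the phase $\prod_je^{-2\pi i\ell q_j/D}$, which single-qu8it gates remove. The counts become $17M$ and $25M$.

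Alternatively, with $M$ ancillas, each $q_j$ can be loaded into its own ancilla. An in-place prefix circuit [18] then forms all partial sums with fewer than $2M$ additions in depth $O(\log M)$. Each sweep is replaced by at most $6M$ gates, and $U_{el}$ has logarithmic depth.

### C. Arbitrary Time Steps

For general $\delta t$, conventional arithmetic provides a useful baseline. Store the running sum as $r$ base-8 digits. In the Fourier basis, adding $q_j$ takes one gate per digit [19]. After each site, transform to the computational basis, apply the quadratic phase, and transform back. Each of these three operations takes one gate per pair of digits. Including the inverse additions, $e^{-i\delta tH^{(a)}}$ costs

$$2rM+3\binom r2(2L-1)\tag{8}$$

gates. With a suitable initial offset, the register never overflows if $8^r>2M$ for $a\le7$, and $8^r>4M$ for $a=8$. The total cost is $O(M\log^2M)$.

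## IV. Linear Cost without Ancillas

We now remove the ancillas, the logarithms and the restriction on $\delta t$.

**Main result.** *There is a constant $C$ such that, for all $N_f$, $L$, $g$ and $\delta t$, the unitary $U_{el}$ in Eq. (2) is implemented exactly on the original register with at most $CM$ entangling gates.*

As in multipole methods [20], we replace blocks of charges by a few collective variables and recurse. The difficulty is that there is no space in which to store these variables. We express them through functions that can be brought onto one qu8it by permuting the basis states of the block.

### A. A Family of Phases Closed under Blocking

On a chain of $m$ qu8its, consider the diagonal unitaries $e^{-i\Phi}$ with

$$\Phi=\sum_{1\le j<k\le m}(\alpha+\gamma x_k)\,u_jv_k.\tag{9}$$

Here $\alpha$ and $\gamma$ are real, and the $x_k$ are integers with $x_{k+1}-x_k\in\{0,1\}$. The variable $u_j$ is the spin $s_1$ of qu8it $j$. The variable $v_j$ is one of $s_1$, $-s_1$ or $s_2$, and the choice may depend on $j$. The spin $s_3$ does not appear.

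Let $T(m)$ be the largest number of entangling gates required, without ancillas, by any such unitary on at most $m$ qu8its. Take $x_k=n_k$ and relabel spins as needed. By Eqs. (3) and (4), $e^{-i\delta tH^{(a)}}$ is a product of four unitaries of this form for $a\le7$, and nine for $a=8$. Hence $U_{el}$ costs at most $37\,T(M)$, and it suffices to show that $T(m)=O(m)$.

Set $B=2^{15}$. Divide the chain into $\lfloor m/B\rfloor$ consecutive blocks of $B$ qu8its, followed by fewer than $B$ leftover qu8its. Terms within a block, and terms that involve a leftover qu8it, are applied directly with at most $3Bm/2$ gates.

For block $b$, let $y_b=\lfloor x_{k_0}/B\rfloor$, where $k_0$ is its first qu8it. Since $x_{k_0}$ grows by at most $B$ from one block to the next, $y_{b+1}-y_b\in\{0,1\}$. Within the block, $x_k=By_b+\xi_k$ with integers $0\le\xi_k<2B$. Define

$$\Sigma_b=\sum_{j\in b}u_j,\qquad V_b=\sum_{k\in b}v_k,\qquad V_b'=\sum_{k\in b}\xi_kv_k.$$

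The remaining part of $\Phi$ is exactly

$$\sum_{b<b'}\Big[(\alpha+\gamma By_{b'})\,\Sigma_bV_{b'}+\gamma\,\Sigma_bV'_{b'}\Big].\tag{10}$$

### B. Decomposition into Signs

Let $\langle\cdot\rangle$ denote the uniform average over the $8^B$ basis states of a block. A *sign* is a function $\rho$ on these states with values $\pm1$ and $\langle\rho\rangle=0$. Two signs $\rho$ and $\eta$ are *compatible* if $\eta=\pm\rho$ or $\langle\rho\eta\rangle=0$.

In the first case, the pair $(\rho,\eta)$ divides the basis into two sets of equal size, and in the second case into four. A permutation of the basis states therefore turns a compatible pair into $(s_1,\pm s_1)$ or $(s_1,s_2)$ on the first qu8it of the block.

Appendix B proves the following decomposition, with $R=4960$. For each block, let $\mathcal V_b=\sum_{k\in b}\beta_kv_k$ with integers $|\beta_k|\le2B$. Then there are compatible pairs $(\rho_{b,l},\eta_{b,l})$ and real coefficients $c_l$, *independent of the blocks*, such that

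$$\Sigma_b\mathcal V_{b'}=\sum_{l=1}^Rc_l\,\rho_{b,l}\,\eta_{b',l}\qquad\text{for all }b<b'.\tag{11}$$

The essential point is that the number of terms grows only as $\log^2B$.

### C. The Recursion

Insert Eq. (11) into Eq. (10), once with $\mathcal V=V$ and once with $\mathcal V=V'$. This gives $2R$ commuting phases, each of the form

$$\sum_{b<b'}(\alpha'+\gamma'y_{b'})\,\rho_{b,l}\,\eta_{b',l}.$$

To apply one of them, permute every block so that its compatible pair resides on its first qu8it. The phase then has the form of Eq. (9) on these $\lfloor m/B\rfloor$ qu8its. Apply it recursively, and undo the permutations.

Any unitary on a fixed number of qubits has an exact ancilla-free circuit of CNOT and single-qubit gates [21]. A block permutation therefore costs at most a constant number $\Gamma$ of entangling gates, and

$$T(m)\le2R\,T(\lfloor m/B\rfloor)+c_0m,\qquad c_0=\frac{3B}{2}+\frac{4R\Gamma}{B}.\tag{12}$$

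Since $2R=9920<B/2$ and $T(0)=0$, induction gives $T(m)\le2c_0m$. This proves the main result with $C=74c_0$. Together with the first bound of Sec. II A, it shows that the cost of $U_{el}$ is $\Theta(N_fL)$ for generic $\delta t$.

Up to single-qu8it rotations, every entangling gate in this circuit couples one spin to another, which is the gate used for the kinetic term in Ref. [4]. The constant $C$ is astronomically large, however. This construction settles the scaling, and those of Sec. III are the ones to use in practice.

## V. Conserving Color with Five Gates per Pair

The factors in Eq. (2) do not commute with the total color charge. A step that does is

$$\widetilde U_{el}=e^{-i\delta tH_0}\prod_{j<k}e^{-ig^2\delta t\,w_kW_{jk}},\qquad W=\sum_{a=1}^8Q^{(a)}\otimes Q^{(a)},\tag{13}$$

because $H_0$ and each $W_{jk}$ are SU(3) invariant. We now implement $e^{-i\theta W}$ exactly.

Label the non-singlet states $|\tau,x\rangle$, with $\tau=+$ for the $\mathbf 3$, $\tau=-$ for the $\bar{\mathbf 3}$, and color $x\in\mathbb Z_3$. The operator $W$ vanishes if either qu8it is in a singlet state. Otherwise, the Fierz identity gives

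$$W=\tfrac12\,\mathrm{SWAP}-\tfrac16\quad(\tau=\tau'),\qquad W=\tfrac16-\tfrac12\sum_{x,x'}|x,x\rangle\langle x',x'|\quad(\tau=-\tau').\tag{14}$$

First apply

$$S\,|\tau,x\rangle|\tau',x'\rangle=|\tau,x\rangle|\tau\tau',x'-x\rangle,$$

with $S$ acting trivially if either qu8it is in a singlet state. This is subtraction in $\mathbb Z_2\times\mathbb Z_3\cong\mathbb Z_6$, so it is a single gate of the form of Eq. (5).

On the first qu8it, define three operators that vanish on the singlets:

- $\mathcal P$ projects onto the non-singlet states.
- $K$ has eigenvalues $0,\pm1$ and satisfies $e^{2\pi iK/3}|\tau,x\rangle=|\tau,x+1\rangle$.
- $\Pi_0=\mathcal P-K^2$ projects onto the uniform superpositions of $x$.

On the second qu8it, with $y\in\{0,\pm1\}$, define

$$Y=\sum_yy\,|{+},y\rangle\langle{+},y|,\qquad F=\sum_y|{+},-y\rangle\langle{+},y|,\qquad J=|{-},0\rangle\langle{-},0|,$$

$$G=\tfrac12F-\tfrac16\sum_{\tau,y}\tau\,|\tau,y\rangle\langle\tau,y|.$$

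Conjugation by $S$ turns SWAP into $|\tau,x\rangle|{+},y\rangle\mapsto|\tau,x+y\rangle|{+},-y\rangle$. This map is $(\mathcal P\otimes F)\Lambda^{-1}$, with $\Lambda=e^{-2\pi iK\otimes Y/3}$. Because $FY=-YF$ and $\Lambda^3=1$, it equals $\Lambda^\dagger(\mathcal P\otimes F)\Lambda$. The sum in Eq. (14) becomes $3\,\Pi_0\otimes J$. Therefore

$$SWS^\dagger=\Lambda^\dagger(\mathcal P\otimes G)\Lambda-\tfrac32\,\Pi_0\otimes J,\tag{15}$$

and the two terms commute.

The second term does not need a gate of its own. Set $\widetilde Y=Y+\frac{3\theta}{4\pi}J$ and

$$\Lambda_1=e^{-2\pi iK\otimes\widetilde Y/3},\qquad\Lambda_2=e^{2\pi i(K+3\Pi_0)\otimes\widetilde Y/3}.$$

Since $J$ commutes with $G$ and $Y$, conjugating $\mathcal P\otimes G$ by $\Lambda_1$ is the same as conjugating it by $\Lambda$. Since $\Pi_0\otimes Y$ has integer eigenvalues, $\Lambda_2=e^{3i\theta\,\Pi_0\otimes J/2}\Lambda_1^\dagger$. Hence, for every $\theta$,

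$$e^{-i\theta W}=S^\dagger\,\Lambda_2\;e^{-i\theta\,\mathcal P\otimes G}\,\Lambda_1\,S.\tag{16}$$

This is a product of five entangling gates, so $\widetilde U_{el}$ costs $\tfrac52M(M-1)$ gates with no ancillas. Unlike the circuit of Sec. IV, it uses operators with general spectra.

The six kinetic gates of a given link and flavor are exponentials of commuting Majorana bilinears, and their product is color invariant. Applied link by link, together with the mass term and $\widetilde U_{el}$, they give a complete step that commutes with SU(3) for every $L$ and $N_f$. The penalty term of Refs. [3,4] is then not needed to suppress color violation from Trotterization.

## VI. Quantum Resource Requirements

Table I collects the results. The two circuits in Eq. (7) use fewer gates than Ref. [4] for $M\ge10$ and $M\ge14$, respectively. The color-conserving circuit uses fewer for every $M\ge2$.

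| Circuit | $g^2\delta t$ | Ancillas | Entangling gates | (1, 10) | (2, 10) | (2, 50) | (3, 100) |
|---|---|---|---|---|---|---|---|
| Ref. [4] | any | 0 | $4M(M-1)$ | 1,368 | 5,624 | 156,024 | 1,423,248 |
| Color conserving (V) | any | 0 | $\frac52M(M-1)$ | 855 | 3,515 | 97,515 | 889,530 |
| Base-8 register (III C) | any | $r$ | Eq. (8), summed over $a$ | 1,216 | 3,192 | 17,919 | 66,864 |
| Sweeps (III B) | $\pi\kappa/35$ | 1 | $50M$ | 950 | 1,900 | 9,900 | 29,850 |
| Sweeps (III B) | $\pi\kappa/7$ | 1 | $34M$ | 646 | 1,292 | 6,732 | 20,298 |
| Recursive (IV) | any | 0 | $O(M)$ | – | – | – | – |
| Lower bound | generic | any | $M-1$ | 18 | 37 | 197 | 596 |

**Table I.** Entangling gates for the chromo-electric part of one Trotter step. The last four columns evaluate the formulas at the given $(N_f,L)$, for which $r\le4$. The kinetic term adds $6M$ gates in all cases.

A single ancilla makes the sweeps serial, so their depth is comparable to their gate count, whereas the gates of Ref. [4] can be arranged in about $8M$ parallel layers. Where depth is the limiting resource, the logarithmic-depth version in Sec. III B is preferable.

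## VII. Summary and Outlook

The all-to-all interaction of axial gauge does not require a quadratic number of entangling gates. A qu8it Trotter step for 1+1D QCD can be applied exactly with $\Theta(N_fL)$ gates on the original register. With one ancilla and commensurate time steps, the chromo-electric cost is reduced by a factor of $2(M-1)/17$ relative to Ref. [4], which is about 70 for $N_f=3$ and $L=100$.

Because Sec. IV implements each $e^{-i\delta tH^{(a)}}$ at any angle, the linear scaling extends to product formulas of any fixed order. It also extends to qubits. Grouping the qubits of the Schwinger model into triples brings its Coulomb term to the form of Eq. (9), which gives an exact ancilla-free circuit with $O(L)$ CNOT gates.

Two questions remain open. One is whether the ancilla-free construction can be given a practical prefactor. The other is whether exact color conservation and linear cost can be achieved together in this mapping without increasing the Trotter error. Our linear circuits violate color at the same order as Ref. [4], and our color-conserving circuit is quadratic.

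## Appendix A: Lower Bounds

We assume $g\ne0$ and $M\ge2$, with any ancillas starting in a product state.

*First bound.* Fewer than $M-1$ gates cannot connect all $M$ qu8its, even through ancillas. The circuit, and hence $U_{el}$, would then be a tensor product across some nontrivial bipartition of these qu8its.

For a fixed bipartition, being a tensor product is equivalent to the vanishing of all $2\times2$ minors of the reshaped matrix of $U_{el}$. These minors are entire functions of $\delta t$. If they all vanished identically, differentiating at $\delta t=0$ would show that $H_{el}$ has no coupling across the bipartition. This is false, since every pair is coupled by $g^2w_kW_{jk}$ with $w_k\ge1$, and $W$ is traceless on each factor. Each of the finitely many bipartitions thus excludes only countably many values of $\delta t$.

*Second bound.* Consider an ancilla-free circuit of fixed layout equal to $1-i\delta tH_{el}+o(\delta t)$. Suppose that its entangling gates are $e^{-i\delta t\mathcal A\otimes\mathcal B}$, with fixed $\mathcal A$ and $\mathcal B$, and that its single-qu8it gates are differentiable in $\delta t$.

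Differentiating at zero expresses $H_{el}$ as single-qu8it terms plus one product operator for each entangling gate. Project onto operators that are supported on the pair $(j,k)$ and traceless on both qu8its. The gates on this pair must then sum to $g^2w_kW_{jk}$. This operator has Schmidt rank eight, because the $Q^{(a)}$ are linearly independent. Every pair therefore needs at least eight gates.

## Appendix B: Proof of the Block Decomposition

We prove Eq. (11) for $B=2^t$ with $t\ge1$. Within one block, write $\Sigma=\sum_ju_j$ and $\mathcal V=\sum_k\beta_kv_k$. Both have zero mean, $\Sigma$ is even, $|\Sigma|\le B$, and $|\mathcal V|\le2B^2$.

**Expanding $\Sigma$.** We borrow $t$ of the unused spins $s_3$ in the block, in whatever state they happen to be, as is done with borrowed qubits in Ref. [21]. Call them $\zeta_0,\dots,\zeta_{t-1}$. The sum $z=\sum_i2^i\zeta_i$ takes each odd value in $(-B,B)$ exactly once. Define

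$$\sigma=\operatorname{sgn}(z+\Sigma),\qquad z'=z+\Sigma-B\sigma.$$

The number $z+\Sigma$ is odd and smaller than $2B$ in magnitude. Hence $z'$ is odd and lies in $(-B,B)$, and it has a unique expansion $z'=\sum_i2^i\zeta_i'$ with $\zeta_i'=\pm1$. This gives

$$\Sigma=B\sigma+\sum_{i=0}^{t-1}2^i(\zeta_i'-\zeta_i).\tag{B1}$$

Fix all spins $s_1$ and $s_2$. Since $z'\equiv z+\Sigma+B\pmod{2B}$, the map $z\mapsto z'$ is a bijection. The averages of $\zeta_i$ and $\zeta_i'$ over the borrowed spins therefore vanish, and by Eq. (B1) the average of $\sigma$ is $\Sigma/B$. It follows that all $2t+1$ functions in Eq. (B1) are signs, and that

$$\langle\zeta_i\mathcal V\rangle=\langle\zeta_i'\mathcal V\rangle=0,\qquad B\langle\sigma\mathcal V\rangle=\langle\Sigma\mathcal V\rangle=\sum_k\beta_k\langle u_kv_k\rangle.$$

Each $\langle u_kv_k\rangle$ is $0$ or $\pm1$. Thus, for every sign $\rho$ in Eq. (B1), $\mu=B\langle\rho\mathcal V\rangle$ is an integer with $|\mu|\le2^{2t+1}$.

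**Expanding $\mathcal V$ compatibly with $\rho$.** Write

$$B\mathcal V=\mu\rho+h.$$

The function $h$ is integer valued, with $|h|\le2^{3t+2}$ and $\langle h\rangle=\langle h\rho\rangle=0$. It therefore sums to zero on each of the two halves $\{\rho=+1\}$ and $\{\rho=-1\}$.

On each half, $h$ is consequently odd at an even number of points. Let $\varepsilon_0$ be $+1$ on half of those points, $-1$ on the others, and $0$ elsewhere. Then $(h-\varepsilon_0)/2$ is integer valued, sums to zero on each half, and is bounded by $2^{3t+1}$. Iterating gives

$$h=\sum_{i=0}^{3t+2}2^i\varepsilon_i,$$

where each $\varepsilon_i$ takes values in $\{0,\pm1\}$ and sums to zero on each half.

On each half, $\varepsilon_i$ vanishes at an even number of points, because both the half and the support of $\varepsilon_i$ within it have even size. Fill these zeros with equally many values $+1$ and $-1$, and then fill them again with the opposite assignment. This produces two signs, both orthogonal to $\rho$, whose average is $\varepsilon_i$.

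Similarly, $\mu=\sum_{i=0}^{2t+1}2^im_i$ with $m_i\in\{0,\pm1\}$, and each $m_i\rho$ is the average of two signs taken from $\{\rho,-\rho\}$.

Altogether, $\mathcal V$ is a linear combination of $2(3t+3)+2(2t+2)=10(t+1)$ signs that are compatible with $\rho$. The coefficients are the numbers $2^{i-1}/B$, and do not depend on the block.

**Combining the expansions.** Expand $\Sigma_b$ using Eq. (B1). In the term containing the $i$-th sign of block $b$, expand $\mathcal V_{b'}$ compatibly with the $i$-th sign of block $b'$. This gives Eq. (11) with

$$R=10(2t+1)(t+1),$$

which is $4960$ for $t=15$.
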